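\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The sharp constant in Sidon's inequality for four frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_0<\lambda_1<\lambda_2<\lambda_3$ be real numbers, and let $c_0,\dots,c_3$ be complex. By an argument of Newman,
\[
 \sum_{j=0}^3|c_j|\leq\kappa\,\sup_{t\in\R}\Bigl|\sum_{j=0}^3c_je^{i\lambda_jt}\Bigr|
\]
with $\kappa=\sqrt3$, while examples of Neuwirth rule out any $\kappa<5/3$. We show that the inequality holds with $\kappa=5/3$, and we find all cases of equality. In particular, the Sidon constant of $\{0,1,2,3\}$ is $5/3$, as Neuwirth conjectured. The proof exploits missing harmonics through the Fej\'er--Riesz theorem and the Cauchy--Schwarz inequality. We also answer a related question of Neuwirth: the real and complex unconditional constants of a set of characters can differ, already for four characters.
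\end{abstract}
\maketitle

\section{Introduction}

For a finite set $\Lambda\subset\R$, consider the exponential sums
\[
 P(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t},\qquad \|P\|:=\sup_{t\in\R}|P(t)|.
\]
The \emph{Sidon constant} $S(\Lambda)$ is the least number such that $\sum|c_\lambda|\leq S(\Lambda)\|P\|$ for all such sums. Its exact value is known for very few sets. An argument of Newman, recorded in Shapiro's 1951 thesis \cite{Shapiro}, gives $S(\Lambda)\leq\sqrt{n-1}$ when $\Lambda$ has $n\geq2$ elements. Shapiro showed that this bound is attained by $\{0,1,\dots,n-1\}$ exactly when $n=2$, $3$ or $5$, and Beller and Newman \cite{BN} proved that it is asymptotically correct. The largest Sidon constants of sets with two, three and five elements are thus $1$, $\sqrt2$ and $2$. The case of four elements was left open.

Neuwirth \cite{N1,N2} computed the Sidon constant of every set of three integers, and conjectured that $S(\{0,1,2,3\})=5/3$. In the recent note \cite{N3}, he studied a one-parameter family of cubics which, up to a constant factor, is
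\begin{equation}\label{eq:family}
 P_\tau(z)=(m-h)+\frac{3+h}{2}\,z+\frac{3-h}{2}\,z^2+(m+h)z^3,
\end{equation}
where $\tau\in\R$, $h=\sin\tau$ and $m=(-1+2\sqrt2\,i\cos\tau)/3$. Each $P_\tau$ is bounded by $3$ on the unit circle, and the moduli of its coefficients add up to $5$. The known bounds were therefore $5/3\leq S(\{0,1,2,3\})<\sqrt3$.

We prove the conjecture, and show that the same constant serves for every choice of four frequencies.

\begin{theorem}\label{thm:main}
Let $\lambda_0<\lambda_1<\lambda_2<\lambda_3$ be real numbers, and let $P(t)=\sum_{j=0}^3c_je^{i\lambda_jt}$. Then
\[
 |c_0|+|c_1|+|c_2|+|c_3|\leq\frac53\,\|P\|.
\]
For $P\neq0$, equality holds if and only if the $\lambda_j$ form an arithmetic progression and $\sum_jc_jz^j=aP_\tau(\zeta z)$ for some $a\neq0$, $|\zeta|=1$ and $\tau\in\R$.
\end{theorem}

The method has a parallel in Bouthat's determination of the sharp constant in the Mashreghi--Ransford inequality \cite{Bouthat}. In Lemma~4.1 of that paper, a bounded sequence is known to lack its third harmonic. That harmonic can then be added to the test function at no cost, after which the Cauchy--Schwarz inequality leaves only a few trigonometric moments to compute. Similar steps appear here for $|P|^2$, whose missing harmonics are those beyond the degree of $P$.

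One motivation for \cite{N3} was a second question. Let $S_\R(\Lambda)$ be the \emph{real unconditional constant}, that is, the least number such that
\[
 \Bigl\|\sum_{\lambda\in\Lambda}\varepsilon_\lambda c_\lambda e^{i\lambda t}\Bigr\|\leq S_\R(\Lambda)\|P\|
\]
for all $P$ and all signs $\varepsilon_\lambda=\pm1$. Allowing all unimodular $\varepsilon_\lambda$ gives back $S(\Lambda)$. Neuwirth asked whether the two constants can differ for a set of integers. They agree for sets with three elements \cite{N1,N2}. By Theorem~\ref{thm:main}, they also agree for $\{0,1,2,3\}$, since $P_{\pi/2}$ has real coefficients. Four frequencies are nevertheless enough to separate them.

\begin{theorem}\label{thm:real}
For integers $q\geq2$ and $n\geq1$, let $\Lambda_{q,n}=\{1,q,\dots,q^n\}$. As $q\to\infty$, uniformly in $n$,
\[
 1+\Bigl(1-\frac1{n^2}\Bigr)\frac{\pi^2}{6q^2}+O(q^{-3})\leq S(\Lambda_{q,n})\leq1+\frac{\pi^2}{6q^2}+O(q^{-3}),
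\]
whereas
\[
 S_\R(\Lambda_{q,n})\leq1+\frac{\pi^2}{8q^2}+O(q^{-3}).
\]
Moreover, $S_\R(\Lambda)<S(\Lambda)$ for $\Lambda=\{1,10^2,10^4,10^6\}$.
\end{theorem}

Letting $n\to\infty$, we find that the infinite progression $\{1,q,q^2,\dots\}$ has Sidon constant $1+\pi^2/(6q^2)+O(q^{-3})$. The bounds in \cite{N2} placed the coefficient of $q^{-2}$ between $\pi^2/8$ and $\pi^2/2$.

Section~\ref{sec:reduction} passes to integer frequencies and fixes the notation. Section~\ref{sec:newman} recalls Newman's proof and locates the freedom that it leaves unused. Section~\ref{sec:improved} contains the identity that produces the constant $5/3$. Section~\ref{sec:other} treats the sets that are not arithmetic progressions and concludes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:real} is proved in Section~\ref{sec:geometric}.

\section{Reduction to integer frequencies and normalization}\label{sec:reduction}

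The constant $S(\Lambda)$ does not change when $\Lambda$ is replaced by $a\Lambda+b$ with $a\neq0$. A four-term arithmetic progression may therefore be taken to be $\{0,1,2,3\}$.

Suppose that $\Lambda=\{\lambda_0<\dots<\lambda_3\}$ is not an arithmetic progression. Let $\beta=(\beta_1,\dots,\beta_d)$ be a basis of the additive group generated by the numbers $\lambda_j-\lambda_0$, and write $\lambda_j-\lambda_0=\langle v_j,\beta\rangle$ with $v_j\in\Z^d$. By Kronecker's theorem, the line $\R\beta$ is dense in $\R^d/2\pi\Z^d$. Hence, for every $k\in\Z^d$,
\[
 \|P\|=\max_{x\in\R^d}\Bigl|\sum_jc_je^{i\langle v_j,x\rangle}\Bigr|\geq\max_{t\in\R}\Bigl|\sum_jc_je^{i\langle v_j,k\rangle t}\Bigr|.
\]
Take for $k$ a lattice point nearest to $T\beta$, with $T$ large. The integers $\langle v_j,k\rangle=T(\lambda_j-\lambda_0)+O(1)$ are then increasing and are not in arithmetic progression, and their Sidon constant is at least $S(\Lambda)$.

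Until the end of Section~\ref{sec:other}, we may thus assume that
\begin{equation}\label{eq:normal}
 \Lambda=\{0<n_1<n_2<N\}\subset\Z,\qquad \gcd(n_1,n_2,N)=1.
\end{equation}
We regard $P$ as a polynomial $\sum_{j=0}^Nc_jz^j$ on the unit circle, with $c_j=0$ for $j\notin\Lambda$, and we put $\rho_j:=|c_j|$. We also fix a unimodular number $\omega$ such that $\omega c_N\overline{c_0}\geq0$, so that
\begin{equation}\label{eq:omega}
 |c_0+\omega c_N|=\rho_0+\rho_N.
\end{equation}
Finally, for any polynomial $A(z)=\sum_{j=0}^Na_jz^j$ and $|z|=1$, we write
\[
 |A(z)|^2=\gamma_0(A)+2\Re\sum_{k=1}^N\gamma_k(A)z^k,\qquad \gamma_k(A):=\sum_{j=0}^{N-k}a_{j+k}\overline{a_j}.
\]

\section{Newman's argument}\label{sec:newman}

The mean of $|P|^2$ with respect to a probability measure is at most $\|P\|^2$. Since $|P|^2$ has no harmonics of order greater than $N$, this mean depends only on the first $N$ moments of the measure. The higher moments are at our disposal, and we shall never need to specify them.

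For $u=(u_1,\dots,u_N)\in\mathbb C^N$, define the Hermitian form
\[
 L_u(A):=\gamma_0(A)+2\Re\sum_{k=1}^Nu_k\gamma_k(A).
\]
We call $u$ \emph{admissible} if $L_u(A)\geq0$ for every polynomial $A$ of degree at most $N$. The next lemma is the classical duality between positive Toeplitz forms and non-negative trigonometric polynomials. It rests on the Fej\'er--Riesz theorem \cite[\S1.12]{GS}: a non-negative trigonometric polynomial of degree at most $N$ equals $|Q|^2$ on the unit circle, for some polynomial $Q$ of degree at most $N$.

\begin{lemma}\label{lem:FR}
Let $P$ have degree at most $N$, and write $\|P\|^2-|P|^2=|Q|^2$ as above. Then
\[
 L_u(P)+L_u(Q)=\|P\|^2\qquad(u\in\mathbb C^N).
\]
In particular, $L_u(P)\leq\|P\|^2$ whenever $u$ is admissible.
\end{lemma}

\begin{proof}
Comparing Fourier coefficients gives $\gamma_0(P)+\gamma_0(Q)=\|P\|^2$ and $\gamma_k(P)+\gamma_k(Q)=0$ for $1\leq k\leq N$.
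\end{proof}

Newman's choice is $u=(0,\dots,0,\omega)$, which amounts to averaging over the $N$ roots of $z^N=\omega$. It is admissible, because
\[
 L_u(A)=|a_0+\omega a_N|^2+\sum_{0<j<N}|a_j|^2.
\]
Lemma~\ref{lem:FR} and \eqref{eq:omega} then give
\begin{equation}\label{eq:newman}
 (\rho_0+\rho_N)^2+\rho_{n_1}^2+\rho_{n_2}^2\leq\|P\|^2,
\end{equation}
and the Cauchy--Schwarz inequality yields $\sum_j\rho_j\leq\sqrt3\,\|P\|$.

\medskip
This argument uses the phases of the two outer coefficients and ignores those of the inner ones, because it sets $u_1,\dots,u_{N-1}$ equal to zero. For $\Lambda=\{0,1,2,3\}$, we shall choose these moments so as to replace \eqref{eq:newman} by
\begin{equation}\label{eq:new}
 \frac9{10}(\rho_0+\rho_3)^2+\frac35(\rho_1+\rho_2)^2\leq\|P\|^2.
\end{equation}
Since $10/9+5/3=25/9$, the same application of Cauchy--Schwarz will give the constant $5/3$.

\section{An improved estimate}\label{sec:improved}

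In this section $N=3$. Everything follows from one identity.

\begin{lemma}\label{lem:identity}
Let $|\omega|=1$ and $u=\bigl(\frac15,-\frac15,\frac{9\omega-1}{10}\bigr)$. For every polynomial $A$ of degree at most $3$,
\begin{equation}\label{eq:identity}
 10L_u(A)=9|a_0+\omega a_3|^2+6|a_1+a_2|^2+|a_0+2a_1-2a_2-a_3|^2.
\end{equation}
In particular, $u$ is admissible.
\end{lemma}

\begin{proof}
Expanding the three squares gives
\[
 10\sum_{j=0}^3|a_j|^2+4\Re(a_1\overline{a_0}+a_2\overline{a_1}+a_3\overline{a_2})-4\Re(a_2\overline{a_0}+a_3\overline{a_1})+\Re\bigl((18\omega-2)a_3\overline{a_0}\bigr),
\]
which is $10L_u(A)$.
\end{proof}

The missing harmonics are essential here. For $\omega=1$, the trigonometric polynomial of degree $3$ with these moments is $1+\frac25\cos t-\frac25\cos2t+\frac85\cos3t$. It is negative at $t=\pi$, and becomes a positive weight only after higher harmonics are added.

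\begin{lemma}\label{lem:cubic}
Every polynomial $P$ of degree at most $3$ satisfies \eqref{eq:new}, and hence $\sum_j\rho_j\leq\frac53\|P\|$. For $P\neq0$, equality holds in the latter estimate if and only if $P(z)=aP_\tau(\zeta z)$ for some $a\neq0$, $|\zeta|=1$ and $\tau\in\R$.
\end{lemma}

\begin{proof}
Multiplying $P$ by a unimodular constant and rotating the variable, we may assume that $c_1,c_2\geq0$. Choose $\omega$ as in \eqref{eq:omega}, and put $X=\rho_0+\rho_3$ and $Y=\rho_1+\rho_2$. With $u$ and $Q$ as in Lemmas~\ref{lem:identity} and~\ref{lem:FR},
\begin{equation}\label{eq:exact}
 10\|P\|^2=9X^2+6Y^2+|c_0+2c_1-2c_2-c_3|^2+10L_u(Q).
\end{equation}
The last two terms are non-negative, which proves \eqref{eq:new}. Consequently,
\[
 (X+Y)^2\leq\Bigl(\frac19+\frac16\Bigr)(9X^2+6Y^2)\leq\frac{25}{9}\|P\|^2.
\]

Suppose that equality holds, and scale $P$ so that $\|P\|=3$. Then $X+Y=5$ and $9X=6Y$, so $X=2$ and $Y=3$. Moreover, the last two terms of \eqref{eq:exact} vanish. The first of them gives $c_3-c_0=2(c_1-c_2)$. Setting $h=c_1-c_2\in\R$ and $m=(c_0+c_3)/2$, we obtain
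\[
 c_0=m-h,\qquad c_1=\frac{3+h}{2},\qquad c_2=\frac{3-h}{2},\qquad c_3=m+h.
\]
Next, write $Q=\sum_jq_jz^j$. By \eqref{eq:identity}, the condition $L_u(Q)=0$ means that $q_0=-\omega q_3$ and $q_1=-q_2=(1+\omega)q_3/4$. Hence
\[
 \gamma_3(Q)=-|q_3|^2\,\overline\omega,\qquad \gamma_2(Q)=\tfrac12|q_3|^2(1+\overline\omega)=\tfrac12\bigl(|\gamma_3(Q)|-\gamma_3(Q)\bigr).
\]
Since $\gamma_k(Q)=-\gamma_k(P)$ for $k\geq1$, it follows that
\[
 -(c_2\overline{c_0}+c_3c_1)=\tfrac12(\rho_0\rho_3+c_3\overline{c_0}).
\]
Taking real parts, we get
\[
 -3\Re m-h^2=\tfrac12\bigl(\rho_0\rho_3+|m|^2-h^2\bigr).
\]
Now $4=X^2=2|m|^2+2h^2+2\rho_0\rho_3$, so the right-hand side equals $1-h^2$. Thus $\Re m=-1/3$. This gives $\rho_0^2-\rho_3^2=4h/3$, and therefore $\rho_0=1+h/3$. Finally,
\[
 (\Im m)^2=\Bigl(1+\frac h3\Bigr)^2-\Bigl(\frac13+h\Bigr)^2=\frac89(1-h^2),
\]
which shows that $P=P_\tau$ for some $\tau$.

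The converse is due to Neuwirth \cite{N3}, and we include a short verification. In \eqref{eq:family} we have $|m\mp h|=1\pm h/3$, so the moduli of the coefficients add up to $5$. Furthermore,
\[
 e^{-3i\theta}P_\tau(e^{2i\theta})=U+i(V\cos\tau+W\sin\tau),
\]
where
\[
 U=3\cos\theta-\tfrac23\cos3\theta,\qquad V=\tfrac{4\sqrt2}{3}\cos3\theta,\qquad W=2\sin3\theta-\sin\theta.
\]
Since $U^2+V^2+W^2=5+8\cos^2\theta-4\cos2\theta=9$, we conclude that $\|P_\tau\|\leq3$.
\end{proof}

\section{The other frequency sets and proof of Theorem~\ref{thm:main}}\label{sec:other}

For $\Lambda$ as in \eqref{eq:normal}, consider the three gaps
\[
 g_1=n_1,\qquad g_2=n_2-n_1,\qquad g_3=N-n_2.
\]
For most sets, one additional harmonic in Newman's weight is enough.

\begin{lemma}\label{lem:generic}
Suppose that one of the gaps differs from the other two and from $N/2$. Then $S(\Lambda)\leq\sqrt{7/3}$.
\end{lemma}

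\begin{proof}
On the set $E=\{z:z^N=\omega\}$, we have $P(z)=b_0+b_1z^{n_1}+b_2z^{n_2}$, where $b_0=c_0+\omega c_N$, $b_1=c_{n_1}$ and $b_2=c_{n_2}$. By \eqref{eq:omega}, $\sum_j|b_j|=\sum_j\rho_j$. Moreover, on $E$,
\[
 |P(z)|^2=\sum_{j=0}^2|b_j|^2+2\Re\bigl(d_1z^{g_1}+d_2z^{g_2}+d_3z^{g_3}\bigr),
\]
with $d_1=b_1\overline{b_0}$, $d_2=b_2\overline{b_1}$ and $d_3=\overline\omega\,b_0\overline{b_2}$.

Let $g_l$ be the distinguished gap, and choose $|\xi|=1$ so that $d_l\overline\xi=|d_l|$. The mean of $z^k$ over $E$ vanishes unless $N$ divides $k$. By hypothesis, $N$ divides none of the numbers $g_j$ and $g_j+g_l$, and it divides $g_j-g_l$ only for $j=l$. Hence the non-negative weight $1+\Re(\xi z^{g_l})$ has mean $1$ over $E$, and averaging $|P|^2$ against it gives
\[
 \|P\|^2\geq\sum_{j=0}^2|b_j|^2+|d_l|=x^2+xy+y^2+w^2\geq\frac34(x+y)^2+w^2,
\]
where $x,y,w$ are the numbers $|b_j|$ in a suitable order. By Cauchy--Schwarz, $(x+y+w)^2\leq(\frac43+1)\|P\|^2$.
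\end{proof}

If the three gaps are distinct, at most one of them equals $N/2$, and the lemma applies. If exactly two are equal, it applies unless the third is their sum. Since the gaps have no common divisor, the only sets left, up to reflection, are
\[
 \{0,1,2,3\},\qquad\{0,1,3,4\},\qquad\{0,1,2,4\}.
\]
For the last two, we return to Lemma~\ref{lem:FR}.

\begin{lemma}\label{lem:quartic}
Let $0\leq r<1$ and $s,t\geq0$ satisfy $(1-r)(1-2r^2-t)\geq s^2$. Then every polynomial $P$ of degree at most $4$ satisfies
\[
 \gamma_0(P)+2r|\gamma_2(P)|+2s|\gamma_3(P)|+2t|\gamma_4(P)|\leq\|P\|^2.
\]
\end{lemma}

\begin{proof}
It suffices to show that $u=(0,u_2,u_3,u_4)$ is admissible whenever $|u_2|=r$, $|u_3|=s$ and $|u_4|=t$, since we may then choose the arguments so that $u_k\gamma_k(P)\geq0$. Writing $x_j=|a_j|$, we have
\[
 L_u(A)\geq\sum_{j=0}^4x_j^2-2r(x_0x_2+x_1x_3+x_2x_4)-2s(x_0x_3+x_1x_4)-2tx_0x_4.
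\]
We use the inequalities
\begin{align*}
 2rx_0x_2&\leq2r^2x_0^2+\tfrac12x_2^2, & 2rx_1x_3&\leq r(x_1^2+x_3^2),\\
 2sx_0x_3&\leq\tfrac{s^2}{1-r}x_0^2+(1-r)x_3^2, & 2tx_0x_4&\leq t(x_0^2+x_4^2),
\end{align*}
and the two obtained from the left column by exchanging $x_j$ with $x_{4-j}$. They give
\[
 L_u(A)\geq\Bigl(1-2r^2-t-\frac{s^2}{1-r}\Bigr)(x_0^2+x_4^2)\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sporadic}
We have $S(\{0,1,3,4\})=(1+\sqrt5)/2$ and $S(\{0,1,2,4\})\leq6/\sqrt{13}$.
\end{lemma}

\begin{proof}
Suppose first that $c_2=0$, so that $|\gamma_2(P)|=\rho_1\rho_3$ and $|\gamma_4(P)|=\rho_0\rho_4$. Take $r=(3-\sqrt5)/2$, $s=0$ and $t=1-2r^2$ in Lemma~\ref{lem:quartic}. Then
\[
 \|P\|^2\geq\frac{1+r}{2}(\rho_1+\rho_3)^2+\frac{1+t}{2}(\rho_0+\rho_4)^2.
\]
Since $r^2-3r+1=0$, Cauchy--Schwarz gives
\[
 S(\{0,1,3,4\})^2\leq\frac2{1+r}+\frac1{1-r^2}=\frac{3-2r}{1-r^2}=\frac1r=\Bigl(\frac{1+\sqrt5}{2}\Bigr)^2.
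\]
For the reverse inequality, let $P(z)=-1+bz+bz^3+z^4$ with $b=\sqrt5-1$. With $y=\cos^2\theta$, we have $|P(e^{i\theta})|^2=4y(4+b^2-4y)$. Thus $\|P\|\leq(4+b^2)/2=5-\sqrt5$, while $\sum_j\rho_j=2\sqrt5$, and $2\sqrt5/(5-\sqrt5)=(1+\sqrt5)/2$.

Suppose now that $c_3=0$. Then
\[
 |\gamma_2(P)|\geq\rho_2(\rho_0-\rho_4),\qquad|\gamma_3(P)|=\rho_1\rho_4,\qquad|\gamma_4(P)|=\rho_0\rho_4.
\]
The values $r=0.2$, $s=0.6$ and $t=0.47$ satisfy the hypothesis of Lemma~\ref{lem:quartic} with equality. Put
\[
 X=\rho_1+0.6\rho_4,\qquad Y=\rho_2+0.2\rho_0-0.2\rho_4,\qquad Z=0.8\rho_0+0.6\rho_4,
\]
so that $X+Y+Z=\sum_j\rho_j$. Completing squares, we find
\begin{align*}
 \|P\|^2&\geq X^2+Y^2+0.96\rho_0^2+1.02\rho_0\rho_4+0.6\rho_4^2\\
 &=X^2+Y^2+1.3Z^2+0.114(\rho_0-\rho_4)^2+0.014\rho_0^2+0.018\rho_4^2.
\end{align*}
Hence $(X+Y+Z)^2\leq(2+\frac{10}{13})\|P\|^2=\frac{36}{13}\|P\|^2$.
\end{proof}

The numbers $\sqrt{7/3}$ and $(1+\sqrt5)/2$ are smaller than $6/\sqrt{13}$. By Lemmas~\ref{lem:generic} and~\ref{lem:sporadic} and the reduction in Section~\ref{sec:reduction}, every set of four real numbers that is not an arithmetic progression therefore satisfies
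\[
 S(\Lambda)\leq\frac6{\sqrt{13}}<\frac53.
\]
Arithmetic progressions, including the cases of equality, are covered by Lemma~\ref{lem:cubic}. This proves Theorem~\ref{thm:main}.

\section{Geometric progressions and proof of Theorem~\ref{thm:real}}\label{sec:geometric}

Let $\Lambda=\Lambda_{q,n}$ with $q\geq11$, and write
\[
 P(t)=\sum_{k=0}^n\rho_ke^{i(q^kt+\phi_k)},\qquad\rho_k\geq0.
\]
All congruences below are modulo $2\pi$, and all implied constants are absolute. We follow the classical method for lacunary series, in which the terms are aligned one after another. The new point is to treat their common direction $s$ as a free parameter.

\begin{lemma}\label{lem:align}
Let $s,\psi_0,\dots,\psi_n\in\R$. There exists $t\in\R$ such that $\psi_k\equiv q^kt+\phi_k-s$ for all $k$ if and only if
\begin{equation}\label{eq:recursion}
 q\psi_k-\psi_{k+1}\equiv q\phi_k-\phi_{k+1}-(q-1)s\qquad(0\leq k<n).
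\end{equation}
\end{lemma}

\begin{proof}
Necessity follows by substitution, since $q$ is an integer. For sufficiency, take $t=\psi_0-\phi_0+s$ and use induction on $k$.
\end{proof}

Let $y_k\in[-\pi,\pi)$ denote the representative of the right-hand side of \eqref{eq:recursion}. For any choice of $\psi_n$, the recursion
\begin{equation}\label{eq:backward}
 \psi_k=\frac{y_k+\psi_{k+1}}{q}\qquad(0\leq k<n)
\end{equation}
produces a solution of \eqref{eq:recursion}.

\medskip
\noindent\emph{The upper bound for $S$.}
Take $\psi_n=0$ in \eqref{eq:backward}, and put $y_n=0$. Then $|\psi_k|\leq\pi/(q-1)$, and so $\psi_k=y_k/q+O(q^{-2})$. By Lemma~\ref{lem:align}, for every $s$,
\[
 \|P\|\geq\sum_k\rho_k\cos\psi_k\geq\sum_k\rho_k\Bigl(1-\frac{y_k^2}{2q^2}-O(q^{-3})\Bigr).
\]
For $k<n$, the mean of $y_k^2$ over $s\in[0,2\pi]$ is $\pi^2/3$. Averaging in $s$ gives $S(\Lambda)\leq1+\pi^2/(6q^2)+O(q^{-3})$.

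\medskip
\noindent\emph{The lower bound for $S$.}
Choose the phases so that $q\phi_k-\phi_{k+1}=2\pi k/n$ for $0\leq k<n$. Take $\rho_k=1+7/q$ for $k<n$ and $\rho_n=5/q$. Let $t$ and $s$ satisfy $P(t)=\|P\|e^{is}$, and let $\psi_k\in[-\pi,\pi]$ be congruent to $q^kt+\phi_k-s$. Then $\|P\|=\sum_k\rho_k\cos\psi_k$.

The numbers $y_0,\dots,y_{n-1}$ are distinct points of a translate of $(2\pi/n)\Z$. Hence
\begin{equation}\label{eq:variance}
 \sum_{k<n}y_k^2\geq\frac1n\sum_{j<k<n}(y_j-y_k)^2\geq\frac{4\pi^2}{n^3}\sum_{j<k<n}(k-j)^2=\frac{\pi^2(n^2-1)}{3n}.
\end{equation}
We claim that
\begin{equation}\label{eq:cost}
 \frac{y_k^2}{2q^2}\leq\Bigl(1+\frac2q\Bigr)(1-\cos\psi_k)+\frac5q(1-\cos\psi_{k+1}).
\end{equation}
If $|\psi_k|\geq q^{-1/2}$, this holds because $1-\cos\psi_k\geq11/(24q)\geq\pi^2/(2q^2)$. Otherwise, \eqref{eq:recursion} gives
\[
 y_k^2\leq\bigl(q|\psi_k|+|\psi_{k+1}|\bigr)^2\leq\Bigl(1+\frac1q\Bigr)q^2\psi_k^2+(1+q)\psi_{k+1}^2,
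\]
and \eqref{eq:cost} follows from the bounds
\[
 1-\cos\psi_k\geq\Bigl(1-\frac1{12q}\Bigr)\frac{\psi_k^2}{2},\qquad1-\cos\psi_{k+1}\geq\frac{2\psi_{k+1}^2}{\pi^2}.
\]
Summing \eqref{eq:cost} over $k<n$ and using \eqref{eq:variance}, we obtain
\[
 \sum_k\rho_k-\|P\|=\sum_k\rho_k(1-\cos\psi_k)\geq\frac{\pi^2(n^2-1)}{6nq^2}.
\]
Since $\|P\|\leq\sum_k\rho_k\leq n(1+12/q)$, it follows that
\begin{equation}\label{eq:lower}
 S(\Lambda)\geq1+\Bigl(1-\frac1{n^2}\Bigr)\frac{\pi^2}{6q^2(1+12/q)}.
\end{equation}

\medskip
\noindent\emph{The upper bound for $S_\R$.}
Let $\varepsilon_k=e^{i\phi_k}$ with $\phi_k\in\{0,\pi\}$. For $s=\pi/(2(q-1))$, every $y_k$ with $k<n$ equals $\pm\pi/2$. Take $\psi_n=\pi/(2q)$ in \eqref{eq:backward}. By induction,
\[
 |\psi_k|\leq\frac{\pi}{2(q-1)}\qquad\text{and}\qquad\Bigl||\psi_k|-\frac\pi{2q}\Bigr|\leq\frac{\pi}{2q(q-1)},
\]
so that
\[
 \Bigl|\cos\psi_k-\cos\frac\pi{2q}\Bigr|\leq\delta:=\frac{\pi^2}{4q(q-1)^2}.
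\]
Lemma~\ref{lem:align} provides $t$ such that $\cos(q^kt-s)=\varepsilon_k\cos\psi_k$ for all $k$. For an arbitrary sum $R(x)=\sum_kc_ke^{iq^kx}$, we therefore have
\[
 \frac{e^{-is}R(x+t)+e^{is}R(x-t)}{2}=\sum_k\varepsilon_kc_k\cos(\psi_k)\,e^{iq^kx}.
\]
The left-hand side is bounded by $\|R\|$. Replacing each $\cos\psi_k$ by $\cos(\pi/(2q))$ changes the right-hand side by at most $\delta\sum_k|c_k|\leq\delta S(\Lambda)\|R\|$. Thus
\begin{equation}\label{eq:real}
 S_\R(\Lambda)\leq\bigl(1+\delta S(\Lambda)\bigr)\sec\frac\pi{2q}=1+\frac{\pi^2}{8q^2}+O(q^{-3}).
\end{equation}

Finally, let $q=100$ and $n=3$. Theorem~\ref{thm:main} gives $S(\Lambda)\leq5/3$, so \eqref{eq:real} and \eqref{eq:lower} yield
\[
 S_\R(\Lambda)<1.000128<1.000130<S(\Lambda).
\]
This completes the proof of Theorem~\ref{thm:real}.

\end{document}
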